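\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\F}{\mathbf F_q}
\newcommand{\K}{\overline{K}_c}
\newtheorem*{lem}{Lemma}
\newtheorem{teo}{Theorem}
\begin{document}
\title{Formal Solutions of Singular $\F$-Linear Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kochubei's theorem on singular equations with Carlitz derivatives
asserts that every formal $\F$-linear solution converges near the
origin. This statement is false, as the equation $u(xt)-u(t)^q=xt$
shows. We determine exactly the operators for which it is true, and
prove it for them by a rescaling and a single ultrametric inequality.
For all other operators we count the divergent solutions and bound
the growth of their coefficients.
\end{abstract}

\section{INTRODUCTION}

Let $K=\F((x))$, with the absolute value normalized by $|x|=q^{-1}$,
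and let $\K$ be its completed algebraic closure. The $\F$-linear power
series over $\K$ are those of the form $\sum_{n\ge 0}c_nt^{q^n}$. We
call such a series {\it convergent} if its radius of convergence is
positive, and {\it divergent} otherwise. The Frobenius operator and
the Carlitz derivative act on these series by
$$
(\tau u)(t)=u(t)^q,\qquad (du)(t)=\bigl(u(xt)-xu(t)\bigr)^{1/q}.
$$

Kochubei \cite{K1} initiated the general study of the equations
\begin{equation}\label{eq}
Lu=f,\qquad L=\sum_{j=0}^mA_j(\tau)d^j,\qquad
A_j(\tau)=\sum_{k=0}^\infty a_{jk}\tau^k .
\end{equation}
Here, and throughout this paper, the $a_{jk}\in\K$ are not all zero,
and the series $f(t)$ and $A_j(\tau)t$ are convergent. The main result
of \cite{K1}, Theorem 2, restated in \cite[Theorem 3.2]{K3}, says that
every formal $\F$-linear solution of \eqref{eq} is convergent. The
argument given there, which is the only one known to us, inverts $L$
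by a Neumann series and estimates the resulting sums over ordered
partitions.

Our aim was a simpler proof of that theorem. {\it It cannot be proved
at its stated strength, because it is false.} In Sect.~2.1 we give a
first order counterexample with polynomial coefficients, and locate
the estimate in \cite{K1} which fails. We have not found an earlier
correction in the literature.

We prove instead the strongest version that a hypothesis on $L$ can
give. An integer $\kappa\ge 0$ is read off from the coefficients of
$L$. If $\kappa=0$, all formal solutions converge (Theorem 1). If
$\kappa>0$, there is a divergent solution for some polynomial $f$; in
fact the series $u$ with convergent $Lu$ form a $\kappa$-dimensional
space modulo convergent series (Theorem 2). A growth estimate remains
valid for every equation (Theorem 3).

The simplification comes from writing the unknown as
$\sum(b_nt)^{q^n}$. The equation then becomes a {\it linear}
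recurrence for the $b_n$, and convergence means that the $b_n$ are
bounded. No formula for the solution is needed, and neither are
Carlitz factorials or estimates for partitions.

The proofs use no outside results, but several ideas are borrowed.
Moving coefficients to the other side of $\tau$ is a standard device
in the theory of additive polynomials founded by Ore \cite{O}.
Rescaling followed by an ultrametric induction is how Kochubei treats
regular equations in \cite[Theorem 1]{K1}. In his later work on the
equation $\tau du=(\pi_0+\pi_1\tau+\cdots)u$ he excludes the value
$\pi_0=-x$ (\cite{K2}; see \cite[Sect.~4.2]{K3}), and our
counterexample has exactly this value. Theorems 2 and 3 are modelled
on Malgrange's irregularity \cite{M} and on Ramis's Gevrey estimates
\cite{R}, and the perturbation argument for Theorem 2 is the usual one
for such index theorems. The closest non-Archimedean results concern
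$q$-difference equations; they are due to B\'ezivin and Boutabaa
\cite{BB} and to Di Vizio \cite{DV}.

\section{CONVERGENCE PROPERTIES}

Since $\K$ is perfect, we can write in a unique way
$$
u(t)=\sum_{n=0}^\infty(b_nt)^{q^n},\qquad
f(t)=\sum_{n=0}^\infty(g_nt)^{q^n},\qquad b_n,g_n\in\K .
$$
(In the notation of \cite{K1}, $b_n^{q^n}=u_n/D_n$.) We identify $u$
with the sequence $b=(b_n)$, extended by zero to $n<0$. Addition of
series is then termwise addition of sequences.

If $|b_n|\le B$ for all $n$, then $u$ converges for $|t|<B^{-1}$. If
$b$ is unbounded, then the terms of $u(t)$ are unbounded for every
$t\ne0$. Thus {\it $u$ is convergent if and only if $b$ is bounded}.

By their definitions, the operators $\tau$, $d$, and multiplication by
a constant $a\in\K$ replace $b_n$, respectively, by
\begin{equation}\label{rules}
b_{n-1},\qquad \bigl(x-x^{q^{-n-1}}\bigr)b_{n+1},\qquad a^{q^{-n}}b_n .
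\end{equation}

\subsection{{\it A Counterexample}}

Take $m=1$, $A_1(\tau)=\tau$, $A_0(\tau)=x-\tau$, and $f(t)=xt$. All
these are polynomials, so the hypotheses of \cite[Theorem 2]{K1} hold.
The equation \eqref{eq} reads
\begin{equation}\label{ex}
u(xt)-u(t)^q=xt,
\end{equation}
that is, $xb_0=x$ and $xb_n=b_{n-1}$ for $n\ge1$. Its formal solution
is
$$
u(t)=\sum_{n=0}^\infty\bigl(x^{-n}t\bigr)^{q^n}.
$$
Since $|x^{-n}|=q^n$, {\it this series diverges for every $t\ne0$}.

Requiring $f=0$ does not save the theorem. Apply $d$ to \eqref{ex} and
use $d(xt)=0$ and $d\tau=\tau d+x-x^{1/q}$. The same series is then
seen to satisfy
$$
\tau d^2u+(x-\tau)du-(x-x^{1/q})u=0 .
$$

The error in \cite{K1} occurs after formula (17) of the arXiv version.
There the eigenvalues $\Phi_n$ of the principal part of $L$ are
claimed to satisfy
$$
\prod_{h=0}^k|\Phi_{n+i_1+\cdots+i_h}|^{-q^{i_{h+1}+\cdots+i_k}}
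\le q^{\mu_3q^{l+1}},\qquad l=n+i_1+\cdots+i_k,
$$
with a constant $\mu_3$. For \eqref{ex} we have $\Phi_n=x^{q^n}$, so
every factor equals $q^{q^l}$. The product is therefore
$q^{(k+1)q^l}$, and $k$ can be as large as $l-n$.

\subsection{{\it General Equations}}

By \eqref{rules}, the operator $a\tau^{i+j}d^j$ replaces $b_n$ by
$$
\left(a\prod_{h=0}^{j-1}\bigl(x^{q^n}-x^{q^{i+h}}\bigr)\right)^{q^{-n}}
b_{n-i}.
$$
Accordingly we set $a_{jk}=0$ for $k<0$ and introduce the polynomials
\begin{equation}\label{P}
P_i(T)=\sum_{j=0}^ma_{j,i+j}\prod_{h=0}^{j-1}
\bigl(T-x^{q^{i+h}}\bigr),\qquad i\ge-m .
\end{equation}
The products in \eqref{P} are monic of distinct degrees, so some $P_i$
is non-zero. Let $r$ be the least index with $P_r\ne0$. The equation
\eqref{eq} is equivalent to the recurrence
\begin{equation}\label{rec}
\sum_{i\ge r}p_{ni}b_{n-i}=g_n,\qquad
p_{ni}=P_i\bigl(x^{q^n}\bigr)^{q^{-n}},\qquad n\ge0,
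\end{equation}
in which every sum is finite.

Write $\|P\|$ for the largest absolute value of a coefficient of $P$.
The products in \eqref{P} have norm 1, and the convergence of the
$A_j(\tau)t$ gives $|a_{jk}|\le M^{q^k}$ for some $M\ge1$. Hence
\begin{equation}\label{H}
\|P_i\|\le H^{q^i},\qquad H=M^{q^m}.
\end{equation}

Let $\nu_i\in\{0,\ldots,m,\infty\}$ be the order of vanishing of $P_i$
at $T=0$. Put $\nu=\min_i\nu_i$, let $e$ be the least index with
$\nu_e=\nu$, and define
$$
\kappa=e-r .
$$
Thus $\kappa=0$ means that $\nu_i\ge\nu_r$ for all $i$. This holds, in
particular, whenever $P_r(0)\ne0$. For the equation \eqref{ex} the
non-zero polynomials are $P_0=T$ and $P_1=-1$, and $\kappa=1$.

\begin{lem}
Multiplying $b_n$ and $g_n$ by factors which depend only on $L$ and
$n$, and whose absolute values are bounded away from $0$ and $\infty$,
we may assume that for all large $n$ the coefficients in \eqref{rec}
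satisfy $p_{nr}\ne0$ and
\begin{equation}\label{norm}
|p_{ne}|=1,\qquad |p_{ni}|\le1\quad(i>e),\qquad
|p_{ni}|\le q^{-1/2}\quad(i<e).
\end{equation}
\end{lem}

{\it Proof}. Let $c\ne0$ be the coefficient of $T^\nu$ in $P_e$, and
let $\lambda\in\K$, $0<|\lambda|\le1$. The substitution
$$
b_n=x^{-\nu}\lambda^{q^{-n}}\tilde b_n,\qquad
g_n=\bigl(c\lambda^{q^e}\bigr)^{q^{-n}}\tilde g_n
$$
turns \eqref{rec} into the recurrence of the same form with the
polynomials
$$
\tilde P_i(T)=c^{-1}\lambda^{q^i-q^e}T^{-\nu}P_i(T).
$$
We check the assertions for its coefficients, again denoted $p_{ni}$.

For $i>e$ we have $q^i-q^e\ge q^i/2$, so \eqref{H} gives
$\|\tilde P_i\|\le|c|^{-1}(|\lambda|^{1/2}H)^{q^i}$. Fix $\lambda$ so
small that this is at most 1 for all $i>e$. Then $|p_{ni}|\le1$ for
these $i$ and all $n$. Since $\tilde P_e(0)=1$ and $x^{q^n}\to0$, we
have $|p_{ne}|=1$ for large $n$. For each of the finitely many $i<e$
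we have $\tilde P_i(0)=0$, whence
$|p_{ni}|\le\|\tilde P_i\|^{q^{-n}}q^{-1}\le q^{-1/2}$ for large $n$.
Finally, $\tilde P_r$ vanishes at only finitely many of the distinct
points $x^{q^n}$. $\quad\blacksquare$

\medskip
The corrected form of Kochubei's theorem now follows at once.

\begin{teo}
If $\kappa=0$, then every formal $\F$-linear solution of \eqref{eq} is
convergent.
\end{teo}

{\it Proof}. Here $e=r$, so \eqref{rec} and \eqref{norm} give
$$
|b_{n-r}|\le\max\{|g_n|,|b_0|,\ldots,|b_{n-r-1}|\}
$$
for all large $n$. Since $g$ is bounded, so is $b$, by induction.
$\quad\blacksquare$

\medskip
The scalar examples considered in \cite{K1} all have $\kappa=0$. If
$a_{m0}\ne0$, as for a regular equation, then $r=-m$ and
$P_r=a_{m0}\prod_{h=1}^m(T-x^{q^{-h}})$ does not vanish at 0. For a
model operator $\sum a_j\tau^jd^j$, only $P_0$ is non-zero. For
Thakur's hypergeometric equation \cite{T} with parameters
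$a,b,c\in\mathbf Z$, in the form given in \cite{K1}, one has $m=2$,
$a_{20}=0$, $a_{21}=1$, $a_{10}=x-x^{q^{-c}}$. Hence $r=-1$ and
$P_r=(T-x^{1/q})(T-x^{q^{-c}})$, so that again $P_r(0)\ne0$.

\section{DIVERGENT SOLUTIONS}

We now show that the hypothesis of Theorem 1 cannot be weakened. Let
$\alpha\in\K$ act on series by $u(t)\mapsto u(\alpha t)$, that is, by
$b_n\mapsto\alpha b_n$. By \eqref{rec}, $L$ is linear for this vector
space structure. Denote by $Y$ the space of convergent series, and by
$S$ the space of formal series $u$ with $Lu\in Y$. It follows from
\eqref{norm} that $Y\subset S$.

\begin{teo}
We have $\dim S/Y=\kappa$. If $\kappa>0$, then \eqref{eq} has a
divergent formal solution for some $\F$-linear polynomial $f$.
\end{teo}

{\it Proof}. The substitution in the Lemma is linear, and it preserves
boundedness and supports. So we may assume that the conclusions of the
Lemma hold for $n\ge N+r$, where $N\ge m$. Let $X_l$ be the space of
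sequences vanishing for $n<l$, and let $Y_l=X_l\cap Y$, a Banach space
under the supremum norm. Since $p_{nr}\ne0$, the triangular map
$L:X_N\to X_{N+r}$ is bijective.

Define $U,E:Y_N\to Y_{N+e}$ by
$$
(Ub)_n=\sum_{i\ge e}p_{ni}b_{n-i},\qquad
(Eb)_n=\sum_{r\le i<e}p_{ni}b_{n-i},\qquad n\ge N+e .
$$
The system $Ub=g$ determines $b_N,b_{N+1},\ldots$ successively, and
the induction in the proof of Theorem 1 gives $\|b\|\le\|g\|$. Thus
$U$ is bijective and $\|U^{-1}\|\le1$. Since $\|E\|\le q^{-1/2}$, the
contraction principle shows that $U+E$ is bijective too.

In other words, for each $g\in Y_{N+r}$ there is exactly one
$b\in Y_N$ such that $(Lb)_n=g_n$ for all $n\ge N+e$. Therefore
$$
Y_{N+r}=LY_N\oplus F,
$$
where $F$ is the $\kappa$-dimensional space of sequences supported in
$N+r\le n<N+e$. Applying the inverse of $L:X_N\to X_{N+r}$, we get
$$
S\cap X_N=Y_N\oplus L^{-1}F .
$$
Every series differs from an element of $X_N$ by a polynomial, so
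$S/Y\cong(S\cap X_N)/Y_N\cong F$. A non-zero element of $L^{-1}F$ is
divergent, and $L$ maps it to a polynomial. $\quad\blacksquare$

\medskip
Thus the conclusion of \cite[Theorem 2]{K1} holds for a given $L$ and
all convergent $f$ if and only if $\kappa=0$.

To state what holds with no condition on $L$, let $s$ be the least
non-negative real number such that
$$
\nu_r-\nu_i\le s(i-r)\quad\mbox{for all }i>r .
$$
Then $s\le m$, and $s=0$ exactly when $\kappa=0$.

\begin{teo}
For every formal solution $\sum(b_nt)^{q^n}$ of \eqref{eq} there is a
constant $C$ such that $|b_n|\le Cq^{sn}$ for all $n$.
\end{teo}

{\it Proof}. Make the substitution from the proof of the Lemma and
drop the tildes. This does not change $s$, and the norms $\|P_i\|$ are
now bounded by a constant $C_1$. Hence
$|P_i(x^{q^n})|\le C_1q^{-\nu_iq^n}$, while
$|P_r(x^{q^n})|=C_2q^{-\nu_rq^n}$ for large $n$, with $C_2>0$. So
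there are $B,G\ge1$ such that, for large $n$,
$$
|g_n/p_{nr}|\le G,\qquad
|p_{ni}/p_{nr}|\le B^{q^{-n}}q^{s(i-r)}\quad(i>r).
$$
By \eqref{rec}, the numbers $\beta_l=q^{-sl}|b_l|$ then satisfy
$$
\beta_{n-r}\le B^{q^{-n}}\max\{G,\beta_0,\ldots,\beta_{n-r-1}\}
$$
for large $n$. They are bounded, because
$\prod_{n\ge0}B^{q^{-n}}\le B^2$. $\quad\blacksquare$

\medskip
The largest possible rate, $s=m$, is attained for every order
$m\ge1$. Since the products in \eqref{P} form a basis of the
polynomials of degree at most $m$, there is an operator of order $m$
with $P_0=T^m$, $P_1=-1$, and all other $P_i$ zero. It gives the
equation $u(x^mt)-u(t)^q=x^mt$, whose solution has $b_n=x^{-mn}$.

\end{document}
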